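\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}{Question}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}

\title{Periodic words beat the Chv\'atal--Sankoff constant on every alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two independent random words of length $n$ have a longest common subsequence of
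length about $\gamma n$, where $\gamma$ is the Chv\'atal--Sankoff constant.
Computer experiments of Bukh and Cox indicate that the constant goes up when one
of the words is replaced by a well-chosen periodic word. We prove this for every
finite alphabet and every letter distribution, including uniform binary words.
The proof adapts the cylinder comparison of Auffinger and Damron from
first-passage percolation. It needs no numerical bound on $\gamma$ and no
regularity assumption on the limit curve.
\end{abstract}

\section{Introduction}

We study longest common subsequences of words over an alphabet of $k\ge2$
letters, in which each letter $a$ has a probability $p_a>0$. A \emph{random word}
of length $n$ has independent letters with this distribution, and $P_n$ denotes
its law. We write $|u|$ for the length of a word $u$, and $u(i,j]$ for the word
formed by its letters $i+1,\dots,j$. The length of a longest common subsequence
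of $u$ and $v$ is $L(u,v)$.

Let $\lambda(i,j)$ be the mean of $L$ for independent random words of lengths
$i$ and $j$. By superadditivity \cite{CS}, we may define
\begin{equation}
\Gamma(x,y)=\lim_{n\to\infty}\frac{\lambda(\lfloor nx\rfloor,\lfloor ny\rfloor)}{n},
\qquad g(\rho)=\Gamma(1,\rho),\qquad \gamma=g(1).
\end{equation}
The number $\gamma$ is the \emph{Chv\'atal--Sankoff constant}. Given a finite
word $W$, let $W^{(n)}$ consist of the first $n$ letters of $WWW\cdots$. With $Y$
an infinite random word, put
\begin{equation}
g_W(\rho)=\lim_{n\to\infty}\frac1n\,\E L\bigl(W^{(n)},Y(0,\lfloor\rho n\rfloor]\bigr),
\qquad \gamma_W=g_W(1).
\end{equation}

Among all words chosen without looking at $Y$, one might expect a second random
word to resemble $Y$ the most. Bukh and Cox \cite{BC} found numerical evidence to
the contrary, and their work leaves the problem of proving that
\begin{equation}\label{eq:problem}
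\gamma_W>\gamma\qquad\text{for some word }W.
\end{equation}
They gave an algorithm for $\gamma_W$ and, for uniform binary letters, found
periodic words whose constant exceeds their simulated value
$\gamma\approx0.8122$. The rigorous bound $\gamma\le0.826280$ of Lueker \cite{Lu}
is too weak to confirm the comparison. Exact formulas for $\gamma_W$ are known for
$W=12\cdots k$ \cite{BC} and $W=12\cdots kk\cdots21$ \cite{BPSW}. The first has
the same leading behavior $2/\sqrt k$ as $\gamma$ \cite{KLM}. We know of no
published proof of \eqref{eq:problem}.

The aim of this paper is to prove \eqref{eq:problem} for every $k$ and every
letter distribution. We show that a random word improves when its long runs of
one letter are resampled. The method comes from the proof by Auffinger and Damron
\cite{AD} of the scaling relation in first-passage percolation, which builds on
the cylinder construction of Licea, Newman and Piza \cite{LNP}. There, passage
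times in two disjoint cylinders are almost independent, which bounds their
difference from below. A geodesic can be rerouted through the other cylinder,
which bounds the difference from above. We make the same two comparisons for
exponentially many cylinders, and conclude that nearly optimal alignments are
scarce.

We finish the introduction with the earlier work on long runs and the obstacle
that it meets. Random modifications with a biased effect on $L$ were used by
Lember and Matzinger \cite{LM} for very unequal letter probabilities. Amsalu,
Houdr\'e and Matzinger \cite{AHM1,AHM2} insert runs of length $m$ at spacing $d$
into a uniform word. They show that replacing such a run by random letters gains
order $m$, provided that $m=d^\beta$ with $1/2<\beta<1$ and that the limit curve
satisfies a differentiability condition. At that length the run is larger than
the fluctuations of a stretch of $d$ letters. Every part of $Y$ that it can reach
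is then typical, and a run matches poorly with a typical word.

The runs that a random word actually contains have $m$ of order $\log d$. Within
reach of such a run there are runs of $Y$ of the same length, with which it
matches perfectly. If an alignment could move a distance $e^{cm}$ at a cost of
order $m$, the run might cause no loss at all. Most of our work goes into
excluding this possibility.

\subsection{Outline of the paper}

Section~\ref{sec:results} contains the statements and a sketch of the argument.
Section~\ref{sec:ext} discusses what the method leaves open. The proofs are in
Section~\ref{sec:proof}.

\section{Results}\label{sec:results}

Put $J=(1/k,k)$. Our main result is the following.

\begin{theorem}\label{thm:main}
For every $k\ge2$ and every letter distribution there is a word $W$ with
$\gamma_W>\gamma$. Moreover, for each compact interval $I\subset J$ there is a
word $W$ such that $g_W(\rho)>g(\rho)$ for all $\rho\in I$.
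\end{theorem}

\begin{remark}
The range $J$ cannot be enlarged. Outside it, $g(\rho)=\min(1,\rho)$ by
Lemma~\ref{lem:shape}, and no word can do better than this.
\end{remark}

The word $W$ is a sample from an explicit distribution. Fix a letter $a$ of
smallest probability, so that $p_a\le1/k$. Cut a random word into blocks of $m$
letters, and resample once each block that equals $a^m$. Let $g_m(\rho)$ be
defined like $g(\rho)$, with this modified word as the first word.

\begin{theorem}\label{thm:runs}
For each compact interval $I\subset J$ there is $c>0$ such that, for all large
$m$ and all $\rho\in I$,
\[
c\,p_a^m\le g_m(\rho)-g(\rho)\le p_a^m .
\]
\end{theorem}

Thus the gain is proportional to the number of letters that were resampled.

\subsection{Sketch of the proof}

Let $X$ and $Y$ have lengths of order $n=e^{Cm}$. We view an alignment as a
monotone path, with rows indexed by $X$ and columns by $Y$. Fix a typical row.
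The main step is to show that the paths scoring within $O(m)$ of the optimum
cross this row at only $e^{o(m)}$ columns.

Suppose that there are $e^{\eps m}$ such columns. Just after the given row, many
of the paths lie in disjoint cylinders, so they read disjoint pieces of $Y$. Now
resample a window of $\ell$ letters of $X$, where $\ell$ is a large multiple of
$m$. The cylinders respond almost independently, and one of them is fairly likely
to gain $\delta\ell$. This is the lower bound. On the other hand, the optimal
path can be rerouted through that cylinder at a cost much smaller than
$\delta\ell$. The gain therefore passes to $L(X,Y)$, which is concentrated on the
scale $\sqrt\ell$ as a function of the window. This upper bound contradicts the
lower one.

For the lower bound we need a gain of $\delta\ell$ to have probability at least
$e^{-\beta\delta\ell}$, where $\beta$ is as small as we like and $\delta$ depends
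on $\beta$. We get this by correlating the two words while keeping both marginal
laws. Given any such coupling, we plant sparse copies of it at random places
along an optimal path. The copies are so rare that their places can be read off
from the resulting words. This refunds the entropy of the places, and improves
the ratio of entropy to gain by a fixed factor. The infimum of the ratio is
therefore zero.

Once only $e^{o(m)}$ columns compete, none of them is followed by an
exponentially unlikely piece of $Y$. A run $a^m$ must then be aligned with a
typical word, and it loses order $m$. Summed over the runs of $X$, this loss is
larger than the difference between $\lambda$ and $\Gamma$.

\section{Extensions}\label{sec:ext}

The argument gives no useful bound on the period of $W$. Its constants depend,
through compactness, on the unknown curve $g$. In particular it does not certify
the specific words found in \cite{BC}, and it says nothing about short runs.

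\begin{question}
Let $Y$ be a uniform binary word, and let $X$ be a Markov chain that changes
letter with probability slightly above $1/2$. Is the limit of $\E L(X,Y)/n$
larger than $\gamma$?
\end{question}

Theorem~\ref{thm:main} shows that random words do not attain $\sup_W\gamma_W$.
It does not describe the words that come close.

\begin{question}
Is $\sup_W\gamma_W$ attained by a finite word?
\end{question}

The special form of the word $a^m$ enters the proof in two ways. Its probability
is exponentially small, and it satisfies the strict inequality
\eqref{eq:strict} below. We expect the method to apply to other patterns and
other alignment scores with these two properties, but we do not prove this here.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Preliminary lemmas}

Changing, inserting or deleting one letter changes $L$ by at most one. The
function $\Gamma$ is symmetric, concave and homogeneous of degree one. It is
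nondecreasing and $1$-Lipschitz in each variable, and
$\lambda(i,j)\le\Gamma(i,j)\le\min(i,j)$. For a concatenation of words,
\begin{equation}\label{eq:cut}
L(u_1\cdots u_R,v)=\max_{0=x_0\le\dots\le x_R=|v|}\ \sum_{t=1}^RL\bigl(u_t,v(x_{t-1},x_t]\bigr).
\end{equation}
When the $u_t$ are single letters, we call a sequence $x(0)\le\dots\le x(R)$ a
\emph{path} and the sum its \emph{score}. A maximizer is an \emph{optimal path};
ties are broken by a fixed rule. An optimal path also attains the maximum for
every coarser splitting of the first word.

We use McDiarmid's inequality \cite{McD} in the following form. If $\psi$ is a
function of $N$ independent variables and changes by at most one when one of them
changes, then
\begin{equation}\label{eq:mcd}
\E e^{s(\psi-\E\psi)}\le e^{s^2N/8}\quad(s\in\mathbb R),\qquad
\PP(\psi-\E\psi\ge t)\le e^{-2t^2/N}\quad(t\ge0).
\end{equation}
The letters $c$ and $C$ denote positive constants that may change from line to
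line.

\begin{lem}\label{lem:shape}
\begin{enumerate}
\item[(a)] $g(\rho)=1$ exactly when $\rho\ge k$, and $g(\rho)=\rho$ exactly when $\rho\le1/k$.
\item[(b)] The left derivative of $g$ at $k$ is $0$, and the right derivative at $1/k$ is $1$.
\item[(c)] If $g$ is affine on a closed interval that meets $J$, then the interval lies in $J$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $g(\rho)=\rho g(1/\rho)$, it is enough to prove the first halves of (a) and
(b). Let $X,Y$ be independent random words, and match each letter of $X$ to its
first available occurrence in $Y$. The numbers of letters of $Y$ used at the
successive steps are i.i.d., with exponential tails and mean $\sum_bp_b/p_b=k$.
Hence $g(k)=1$. Let $\rho<k$. By Cram\'er's bound there is $c>0$ such that, for
all small $\eps$, a prescribed set of $\lceil(1-\eps)n\rceil$ letters of $X(0,n]$
can be matched within $\rho n$ letters of $Y$ with probability at most $e^{-cn}$.
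For small $\eps$ there are at most $e^{cn/2}$ such sets. So $g(\rho)<1$.

For (b), fix a letter $b\ne a$ and an integer $r\ge1$. Apply the same procedure
to successive blocks of $r+1$ letters of $X$, with one exception. If the block is
$ab^r$ and the next $r$ letters of $Y$ are $b^r$, skip the $a$ and match $b^r$.
This has probability $\kappa=p_ap_b^{2r}$, loses one match, and saves at least
$r$ letters of $Y$. Given a block, the number of letters that it uses is a
stopping time, so the outcomes for the blocks are i.i.d. The law of large numbers
gives
\[
g\Bigl(k-\frac{\kappa r}{r+1}\Bigr)\ge1-\frac{\kappa}{r+1}.
\]
By concavity, the left derivative at $k$ is at most $1/r$, and $r$ is arbitrary.

For (c), suppose that $g$ is affine between some $\rho\in J$ and $k$. Its slope
there is $0$ by (b), so $g(\rho)=1$, contrary to (a). The endpoint $1/k$ is
handled in the same way.
\end{proof}

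The next two lemmas are variants of results of Alexander \cite{Al} and of
Houdr\'e and Matzinger \cite{HM}. We include proofs of the forms that we need.
Call a function $\psi(u,v)$ of two words \emph{Lipschitz} if it changes by at
most one when one letter changes. When the length $d$ of the first word is
understood, $\bar\psi(j)$ is the mean of $\psi$ under $P_d\otimes P_j$.

\begin{lem}\label{lem:cuts}
Let $U_1,\dots,U_R$ have law $P_d$ and let $Y$ have law $P_{n'}$, all
independent. For Lipschitz $\psi$ and $D=2+d+n'/R$,
\begin{equation}\label{eq:cuts}
\E\max_{0\le x_0\le\dots\le x_R\le n'}\ \sum_{t=1}^R
\bigl|\psi\bigl(U_t,Y(x_{t-1},x_t]\bigr)-\bar\psi(x_t-x_{t-1})\bigr|\le CR\sqrt{D\log D}.
\end{equation}
Furthermore, for all $d$ and $j$,
\begin{equation}\label{eq:alex}
0\le\Gamma(d,j)-\lambda(d,j)\le C\sqrt{(2+d+j)\log(2+d+j)}.
\end{equation}
\end{lem}

\begin{proof}
Replace the absolute values in \eqref{eq:cuts} by a choice of signs. There are at
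most $2^R\binom{n'+R+1}{R+1}\le2^R(eD)^{2R}$ choices of signs and of the $x_t$.
Each choice gives a centered function of at most $RD$ letters to which
\eqref{eq:mcd} applies. This proves \eqref{eq:cuts}.

For \eqref{eq:alex} we use the well-known inequality (see \cite{Sch})
\[
L\bigl(u,v(0,j+1]\bigr)+L\bigl(u,v(1,j]\bigr)\le L\bigl(u,v(0,j]\bigr)+L\bigl(u,v(1,j+1]\bigr).
\]
To check it, take optimal paths for the two terms on the left and replace them by
their pointwise minimum and maximum. In each row the total number of matches does
not decrease. Taking means, we see that $\lambda(d,\cdot)$ is concave. Now
\eqref{eq:cut} and \eqref{eq:cuts} give
$\lambda(Rd,Rj)\le R\lambda(d,j)+CR\sqrt{D\log D}$ with $D=2+d+j$. Divide by $R$
and let $R\to\infty$.
\end{proof}

We call $\rho\in J$ \emph{extreme} if $g$ is not affine on any neighborhood of
$\rho$.

\begin{lem}\label{lem:path}
For each compact interval $I\subset J$ there is a compact interval $I'\subset J$
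with the following property. Let $d\to\infty$ and $n/d\to\infty$, with
$n'/n\in I$. Let $Y$ have law $P_{n'}$. Let $X$ be an independent word of length
$n$ that can be coupled with a random word so that the expected number of
differing letters is $o(n)$. Independently, choose $i$ uniformly from one residue
class modulo $d$ in $[0,n-d]$, or from a mixture of such distributions. With
$x(\cdot)$ the optimal path for $(X,Y)$, put $U=X(i,i+d]$ and
$V=Y(x(i),x(i+d)]$. Then:
\begin{enumerate}
\item[(a)] $\E|\psi(U,V)-\bar\psi(|V|)|=o(d)$, uniformly over Lipschitz $\psi$, and
$\E|L(U,V)-\Gamma(d,|V|)|=o(d)$;
\item[(b)] $\PP(|V|/d\in I')\to1$;
\item[(c)] if $n'/n$ tends to an extreme $\rho$, then $\E\bigl||V|-\rho d\bigr|=o(d)$.
\end{enumerate}
\end{lem}

\begin{proof}
We may fix the residue class and pass to a subsequence on which
$n'/n\to\rho\in I$. Put $\xi=|V|/d$, so that $\E\xi\le\rho+o(1)$. The first claim
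of (a) follows from \eqref{eq:cuts}, since the coupling changes the sum by $o(n)$
in mean. The second follows from the first, \eqref{eq:alex} and $\E|V|=O(d)$.

The scores of the blocks of the residue class add up to at least $L(X,Y)-2d$. By
(a), it follows that $\E g(\xi)\ge g(\rho)-o(1)$. Let $\sigma\in(0,1]$ be the
slope of a supporting line of $g$ at $\rho$, and put
\[
\phi(\xi)=g(\rho)+\sigma(\xi-\rho)-g(\xi)\ge0 .
\]
Then $\E\phi(\xi)+\sigma(\rho-\E\xi)\le o(1)$. Hence $\E\phi(\xi)\to0$ and
$\E\xi\to\rho$.

The function $\phi$ is convex and $1$-Lipschitz, and it vanishes at $\rho$. By
Lemma~\ref{lem:shape}(c) and compactness, $\phi(1/k)$ and $\phi(k)$ are at least
$2c$ for some $c>0$ depending only on $I$. So $\phi\ge c$ outside
$I'=[1/k+c,k-c]$, which proves (b). If $\rho$ is extreme, then $\phi$ is strictly
positive on at least one side of $\rho$. By convexity, one of $\E(\xi-\rho)^+$
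and $\E(\xi-\rho)^-$ tends to zero. Since $\E\xi\to\rho$, both do.
\end{proof}

We next show that a gain in $L$ can be bought with arbitrarily little dependence
between the words. Rare favorable stretches are a familiar device for polymers
\cite{GT}. The point here is to recover the entropy of their locations while
keeping both marginals exact.

\begin{definition}
A \emph{$\rho$-coupling} is a coupling $Q$ of $P_i$ and $P_j$, for some $i,j$
with $j\le\rho i$, whose \emph{gain} $G=\E_QL-ig(\rho)$ is positive. Its
\emph{cost} is the relative entropy
$H=\KL(Q\,\|\,P_i\otimes P_j)=\E_Q\log f$, where $f$ is the density of $Q$ with
respect to $P_i\otimes P_j$. Let $\beta(\rho)$ be the infimum of $H/G$ over all
$\rho$-couplings.
\end{definition}

\begin{prop}\label{prop:plant}
For every $\rho\in J$, $\beta(\rho)=0$.
\end{prop}

\begin{proof}
Take $j=\lfloor\rho i\rfloor$ with $i$ large, and let the shorter word be a
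prefix of the longer one. By Lemma~\ref{lem:shape}(a) this is a $\rho$-coupling,
so $\beta(\rho)<\infty$.

Assume first that $\rho$ is extreme. Fix a $\rho$-coupling; its cost is positive
because $\lambda\le\Gamma$. Let $Q$ be the concatenation of $T$ independent
copies, with lengths $i,j$, density $f$ and cost $H$. Let $G$ be the sum of the
$T$ gains, so that $\E_QL\ge ig(\rho)+G$. The numbers $i,j,G,H$ are proportional
to $T$, and we let $T\to\infty$. Set
\[
M=\lfloor e^{H/20}\rfloor,\qquad n=M^2,\qquad n'=\lfloor\rho n\rfloor .
\]
We construct a coupling of $P_n$ and $P_{n'}$ with gain at least $M(G-o(T))$ and
cost at most $M(\frac{19}{20}H+o(T))$. This gives
$\beta(\rho)\le\frac{19}{20}\beta(\rho)$, and hence $\beta(\rho)=0$.

\emph{Step 1: a random place on the optimal path.}
Let $X,Y$ be independent random words of lengths $n,n'$, with optimal path
$x(\cdot)$. We claim that, given $(X,Y)$, a uniform $z\in\{0,\dots,n-i\}$ and a
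uniform $w\in\{0,\dots,n'-j\}$ can be coupled so that
\begin{equation}\label{eq:place}
e:=|w-x(z)|+|x(z+i)-x(z)-\rho i|=o(T)\quad\text{in probability.}
\end{equation}
The second term is $o(T)$ by Lemma~\ref{lem:path}(c). For the first, let
$d=\lfloor\sqrt i\rfloor$ and $v_t=x(td+d)-x(td)$ for $0\le t<\lfloor n/d\rfloor$.
The same lemma gives $\E\sum_t|v_t-\rho d|=o(n)$. The conditional probabilities
of $z\in[td,td+d)$ and of $w\in[x(td),x(td+d))$ are $d/n$ and $v_t/n'$, up to
errors whose sum over $t$ is $o(1)$. We can therefore couple $z$ and $w$ so that
they have the same index $t$ with probability $1-o(1)$. In that case
$|w-x(z)|\le v_t$, and $v_t$ has mean $O(d)$ at the index of $z$. This proves the
claim.

\emph{Step 2: planting.}
Given $(X,Y)$, let $(z_l,w_l)$, $1\le l\le M$, be independent samples from this
coupling, and define $e_l$ as in \eqref{eq:place}. Let $(U_l,V_l)$ be further
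independent samples from $Q$. For $l=1,\dots,M$ in turn, write $U_l$ over the
positions $(z_l,z_l+i]$ of $X$, and $V_l$ over the positions $(w_l,w_l+j]$ of
$Y$. Call the resulting words $X'$ and $Y'$.

The sequence $(z_l)$ is independent of $X$, because its conditional law given
$(X,Y)$ is always the same. So $X'$ has law $P_n$. Likewise $Y'$ has law
$P_{n'}$. Call $l$ \emph{isolated} if neither of its two intervals meets an
interval of another label in the same word. This fails with probability
$O(iM/n)=o(1)$.

\emph{Step 3: the gain.}
Start from an optimal alignment of $(X,Y)$ in which the letter in row $z$ is
matched, if at all, within $(x(z-1),x(z)]$. Remove every match that uses an
overwritten position. For each isolated $l$, add those matches of an optimal
alignment of $(U_l,V_l)$ that lie in the columns $(x(z_l),x(z_l+i)]$. The result
is an alignment of $(X',Y')$.

At most $\min(j,2e_l)$ positions of $(w_l,w_l+j]$ lie outside these columns. So
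label $l$ removes the old matches in the rows $(z_l,z_l+i]$ and at most
$\min(j,2e_l)$ others. If it is isolated, it adds at least
$L(U_l,V_l)-\min(j,2e_l)$ matches. The mean number of old matches in those rows
is at most $i\lambda(n,n')/(n-i+1)\le ig(\rho)+o(1)$. By \eqref{eq:place},
\[
\E L(X',Y')\ge\lambda(n,n')+M(G-o(T)).
\]
By \eqref{eq:alex}, $ng(\rho)-\lambda(n,n')=O(M\sqrt T)$. Thus the gain is at
least $M(G-o(T))$.

\emph{Step 4: the places can be recognized.}
Let $\cZ$ be the set of pairs $(z,w)$ such that
\[
f\bigl(X'(z,z+i],\,Y'(w,w+j]\bigr)\ge e^{H/2}.
\]
It is a function of $(X',Y')$. We claim that, with probability $1-o(1)$,
\begin{equation}\label{eq:recog}
(z_1,w_1)\in\cZ\qquad\text{and}\qquad|\cZ|\le4ijM .
\end{equation}
The first statement follows from isolation and the law of large numbers for
$\log f(U_1,V_1)$.

For the second, the probability that some window of length $i$ in $X'$ meets
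three overwritten intervals is $O(M^3i^2/n^2)=o(1)$. The same holds for windows
of length $j$ in $Y'$. A window of $X'$ that meets at most two intervals is
obtained from a window of $X$ by pasting on it parts of at most two of the $U_l$.
It is specified by a position and at most two labels with their offsets. There
are at most $n(1+2iM)^2=M^{4+o(1)}$ such specifications, and each fixed one
produces a word with law $P_i$. The analogous statements hold for $Y'$.

If a specification for $X'$ and one for $Y'$ have no label in common, the two
words are independent. Their value of $f$ is then at least $e^{H/2}$ with
probability at most $e^{-H/2}\le M^{-10}$. By a union bound, with probability
$1-o(1)$ this happens for no such pair. Every element of $\cZ$ is then a pair of
windows that meet the intervals of a common label. There are at most $4ijM$ of
these, which proves \eqref{eq:recog}.

\emph{Step 5: the cost.}
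Let $\mu$ be the joint law of $X'$, $Y'$ and the places $(z_l,w_l)$. Let $\nu$ be
the corresponding law when all the $z_l,w_l$ are independent and uniform and the
pairs $(U_l,V_l)$ have law $P_i\otimes P_j$. Under $\nu$, the words $X',Y'$ and
the places are independent. Any coupling of $z$ and $w$ has relative entropy at
most $\log n$ with respect to the product of its marginals. Relative entropy does
not increase under maps, so
\[
\KL(\mu\|\nu)\le M(H+\log n)=M(H+2\log M).
\]
By the chain rule, $\KL(\mu\|\nu)=H'+H''$. Here $H'$ is the cost of the law of
$(X',Y')$, and $H''$ is the mean relative entropy of the places, given $(X',Y')$,
with respect to the uniform law.

Let $\Omega=(n-i+1)(n'-j+1)$ and
\[
F=\log\frac{\Omega}{4ijM}\ \sum_{l=1}^M\mathbf 1\bigl\{(z_l,w_l)\in\cZ,\ |\cZ|\le4ijM\bigr\}.
\]
For fixed words and uniform places, the mean of $e^F$ is at most $2^M$. The
entropy inequality $\E_{\mu'}F\le\KL(\mu'\|\nu')+\log\E_{\nu'}e^F$ and
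\eqref{eq:recog}, which holds equally for every label, give
\[
H''\ge\E_\mu F-M\log2=M(3\log M-o(T)).
\]
Hence $H'\le M(H-\log M+o(T))=M(\frac{19}{20}H+o(T))$, as required.

\emph{Step 6: other values of $\rho$.}
If $\rho$ is not extreme, it is interior to a maximal interval $[\rho_1,\rho_2]$
on which $g$ is affine. By Lemma~\ref{lem:shape}(c), $\rho_1$ lies in $J$, and it
is extreme. Take $T$ copies of a $\rho_1$-coupling with first length $i_0$, gain
$G_0$ and cost $H_0$. Append independent random words of lengths
$i_2=\lfloor Ti_0(\rho-\rho_1)/(\rho_2-\rho)\rfloor$ and
$\lfloor\rho_2i_2\rfloor$. For large $T$ this is a $\rho$-coupling with cost
$TH_0$ and gain at least $TG_0-o(T)$. So $\beta(\rho)\le\beta(\rho_1)=0$.
\end{proof}

\begin{cor}\label{cor:plant}
Let $I\subset J$ be a compact interval and let $\beta>0$. For every sufficiently
small $\delta>0$ there is $c>0$ such that the following holds for large $\ell$.
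Whenever $j/\ell\in I$, there is a coupling $Q$ of $P_\ell$ and $P_j$, with
density $f$, such that
\[
Q\bigl(L\ge\Gamma(\ell,j)+\delta\ell,\ f\le e^{\beta\delta\ell}\bigr)\ge1-e^{-c\ell}.
\]
\end{cor}

\begin{proof}
By compactness, it is enough to treat $\rho'=j/\ell$ in a neighborhood of a given
$\rho\in I$. Choose a $\rho$-coupling with lengths $i_0,j_0$, gain $G$ and cost
$H<\beta G/4$. Suppose that $|\rho'-\rho|\le G/(4i_0)$. Begin the two words with
$T=\lceil3\delta\ell/G\rceil$ independent copies of this coupling, and complete
them independently. This is possible when $\delta$ is small.

The score $L$ is at least the sum of the scores of the copies and of the
remaining parts. Since $j-Tj_0\ge\rho'(\ell-Ti_0)-Ti_0|\rho-\rho'|$, this sum has
mean at least
\[
\ell g(\rho')+T\bigl(G-2i_0|\rho-\rho'|\bigr)-o(\ell)\ge\Gamma(\ell,j)+\tfrac32\delta\ell-o(\ell).
\]
Under $Q$, the variable $\log f$ is a sum of $T$ bounded i.i.d.\ terms, with mean
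$TH\le\frac34\beta\delta\ell+O(1)$. Apply \eqref{eq:mcd} to both sums, after
rescaling by a constant.
\end{proof}

\subsection{Cylinder construction}\label{sec:cyl}

Fix a compact interval $I\subset J$. From now on $m\to\infty$, and
\[
\pi=p_a^m,\qquad n=m\lceil\pi^{-3}\rceil,\qquad n'/n\in I,\qquad\theta\in[0,1].
\]
The word $Y$ has law $P_{n'}$. The word $X$ is independent of $Y$ and consists of
$n/m$ independent blocks with law
\[
q_\theta=(1+\theta\pi)P_m-\theta\pi\,\delta_{a^m}.
\]
In other words, a block equal to $a^m$ is resampled with probability $\theta$.
The row $i$ is an independent uniform multiple of $m$ in $[0,n)$. ``With high
probability'' means with probability $1-o(1)$, uniformly in $n'$ and $\theta$. In
particular, we may assume that $i\le n-m^4$.

Any $O(m^3)$ blocks of $X$ are within total variation distance $o(1)$ of a random
word. Also, $X$ satisfies the coupling hypothesis of Lemma~\ref{lem:path}.

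The best path through column $x$ of row $i$ falls short of the optimum by
\[
\Delta(x)=L(X,Y)-L\bigl(X(0,i],Y(0,x]\bigr)-L\bigl(X(i,n],Y(x,n']\bigr).
\]
Let $N(t)$ be the number of $x$ with $\Delta(x)\le t$. The goal of this
subsection is the following.

\begin{prop}\label{prop:count}
For all $A,\eps>0$, with high probability $N(Am)\le e^{\eps m}$.
\end{prop}

We first set up the rerouting. Let $\ell\le m^3$ be a multiple of $m$, and
consider the \emph{window} $(i,i+\ell]$. For a word $u$ of any length and for
$x\le y$, put
\begin{align*}
F(u)&=L\bigl(X(0,i]\,u\,X(i+\ell,n],\ Y\bigr),\\
S(x,y)&=L\bigl(X(0,i],Y(0,x]\bigr)+L\bigl(X(i+\ell,n],Y(y,n']\bigr).
\end{align*}
Let $\Phi(j)$ and $\psi_j(v)$ be the averages of $F(u)$ and $L(u,v)$ over $u$
with law $P_j$. By \eqref{eq:cut}, for all $u$, $j$ and $x\le y$,
\begin{equation}\label{eq:reroute}
F(u)\ge S(x,y)+L\bigl(u,Y(x,y]\bigr),\qquad
\Phi(j)\ge S(x,y)+\psi_j\bigl(Y(x,y]\bigr).
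\end{equation}
Applying \eqref{eq:mcd} to $F$ shows that, for each fixed $\eta>0$, with high
probability
\begin{equation}\label{eq:conc}
L(X,Y)\ge\Phi(\ell)-\eta\ell .
\end{equation}

Call a word $v$ \emph{$(\ell,\eta)$-balanced} if
$\psi_j(v)\ge\Gamma(j,|v|)-\eta\ell$ for all $j\le2\ell$. Since
$\Gamma(j,2k\ell)=j$ for such $j$, a longer word is balanced as soon as its first
$2k\ell$ letters are. By \eqref{eq:mcd} and \eqref{eq:alex}, a random word of any
length fails to be balanced with probability at most $e^{-c\ell}$, where
$c=c(\eta)$ and $\ell$ is large.

The next lemma shows that a nearly optimal path cannot cross a balanced word at a
slope outside a compact part of $J$.

\begin{lem}\label{lem:slope}
There are an integer $K\ge2$, a constant $c_1>0$ and a compact interval
$I_1\subset J$, depending only on $I$ and the letter distribution, with the
following property. Let $\ell\le m^3$ be a multiple of $Km$ and let $\eta>0$.
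With high probability,
\begin{equation}\label{eq:slope}
S(x,y)+\Gamma(\ell,y-x)\le\Phi(\ell)-(c_1-\eta)\ell
\end{equation}
whenever $Y(x,y]$ is $(\ell,\eta)$-balanced and $(y-x)/\ell\notin I_1$.
\end{lem}

\begin{proof}
Take $I'$ from Lemma~\ref{lem:path}, applied to a slightly larger interval than
$I$. By Lemma~\ref{lem:shape}(a), $g$ is strictly increasing on $[0,k]$. So there
is $c_0>0$ such that
\[
g(\xi)\le1-2c_0,\qquad\Gamma(2,\xi)-\Gamma(1,\xi)\ge2c_0\qquad(\xi\in I').
\]
Since $\Gamma(t,\xi)=\xi g(t/\xi)$, Lemma~\ref{lem:shape}(b) lets us choose $K$
and $I_1$ so that
\begin{equation}\label{eq:ends}
\begin{aligned}
\Gamma(1+1/K,\xi)-\Gamma(1,\xi)&\ge(1-c_0/2)/K&&\text{if }\xi>\max I_1,\\
\Gamma(1,\xi)-\Gamma(1-1/K,\xi)&\le c_0/(2K)&&\text{if }\xi<\min I_1.
\end{aligned}
\end{equation}
Put $d=\ell/K$. We claim that, with high probability,
\begin{equation}\label{eq:deriv}
\Phi(\ell+d)-\Phi(\ell)\le(1-c_0)d,\qquad\Phi(\ell)-\Phi(\ell-d)\ge c_0d .
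\end{equation}

Replace the window by a new random word $UU'$, where $|U|=d$ and $|U'|$ is either
$\ell$ or $\ell-2d$. Up to total variation $o(1)$, the resulting word has
independent blocks with law $q_\theta$ and is independent of $i$. So
Lemma~\ref{lem:path} applies to the word $V$ that its optimal path aligns with
$U$. Thus $|V|/d\in I'$ with high probability and, in probability,
\[
L(U,V)=\Gamma(d,|V|)+o(d),\qquad\psi_{2d}(V)=\Gamma(2d,|V|)+o(d).
\]
When $|U'|=\ell$, deleting $U$ gives $F(UU')-F(U')\le L(U,V)$. When
$|U'|=\ell-2d$, replace $U$ by a word $u$ and average over $u$ with law $P_{2d}$.
The average of $F(uU')$ is at least $F(UU')+\psi_{2d}(V)-L(U,V)$. By
\eqref{eq:mcd}, each of these values of $F$, and the average, is within $o(d)$ in
probability of the corresponding value of $\Phi$. This proves \eqref{eq:deriv}.

Now let $Y(x,y]$ be balanced, and write $j=y-x$. If $j/\ell>\max I_1$, then
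\eqref{eq:reroute}, \eqref{eq:ends} and \eqref{eq:deriv} give
\[
\Phi(\ell)+(1-c_0)d\ge\Phi(\ell+d)\ge S(x,y)+\Gamma(\ell,j)+(1-c_0/2)d-\eta\ell .
\]
If $j/\ell<\min I_1$, they give
\[
\Phi(\ell)-c_0d\ge\Phi(\ell-d)\ge S(x,y)+\Gamma(\ell,j)-c_0d/2-\eta\ell .
\]
In both cases \eqref{eq:slope} holds with $c_1=c_0/(2K)$.
\end{proof}

We now choose the parameters for Proposition~\ref{prop:count}. Let
$\beta=\eps/(8A+2)$. Take $\delta\le\min(c_1,1/K)$ from
Corollary~\ref{cor:plant}, applied to $I_1$ and $\beta$. Let $\ell$ be the least
multiple of $Km$ with $\delta\ell\ge4Am$. Then $\delta\ell\le(4A+1)m$. Put
\[
\eta=\delta/8,\qquad h=\beta\delta\ell\le\eps m/2,\qquad
B=\lceil e^{3\eps m/4}\rceil,\qquad\omega=2km\ell .
\]

Consider the $m$ consecutive windows with contents $U_t=X(i+(t-1)\ell,i+t\ell]$,
$1\le t\le m$. A \emph{family} consists of $B$ sequences
$x^s_0\le\dots\le x^s_m$ in $[0,n']$, $1\le s\le B$, such that
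\[
x^s_m\le x^s_0+\omega\qquad\text{and}\qquad x_0^{s+1}\ge x_0^s+\omega .
\]
It records $B$ paths that cross these windows inside disjoint cylinders of width
$\omega$. In window $t$, path $s$ reads the word $V_{s,t}=Y(x^s_{t-1},x^s_t]$.

Call a word $v$ \emph{typical} for $t$ if it is $(\ell,\eta)$-balanced and
$L(U_t,v)\le\Gamma(\ell,|v|)+\eta\ell$. The contents of a window that would give
a large gain against $v$ form the set
\[
\cG(v)=\{u:\ |u|=\ell,\ L(u,v)\ge\Gamma(\ell,|v|)+\delta\ell\}.
\]
We say that $t$ is \emph{poor} for a family if both of the following hold:
\begin{enumerate}
\item[(1)] every $V_{s,t}$ that is typical for $t$ has $|V_{s,t}|/\ell\in I_1$;
\item[(2)] the union of the sets $\cG(V_{s,t})$, over the $s$ for which $V_{s,t}$
is typical for $t$, has $P_\ell$-measure at most $e^{-\delta^2\ell/2}$.
\end{enumerate}
Independence of the cylinders will show that few windows are poor. Rerouting will
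show that many windows are poor if the paths are nearly optimal.

\subsubsection{Lower bound on the chance of a gain}

The paths depend on $Y$, so we need a statement about all families at once. We
make the union bound affordable by a greedy selection in the style of Kleitman
and Winston \cite{KW}.

\begin{prop}\label{prop:lower}
With high probability, every family has fewer than $m/2$ poor windows.
\end{prop}

\begin{proof}
A \emph{container} is a set $\cC$ of words of length $\ell$ that has
$P_\ell(\cC)\le e^{-\delta^2\ell/2}$ and is a union of at most $2e^h$ sets
$\cG(v)$ with $|v|\le k\ell$. There are at most $\exp(C\ell e^h)$ containers. Say
that $\cC$ \emph{absorbs} $v$ if $|v|/\ell\in I_1$ and
$P_\ell(\cG(v)\setminus\cC)<e^{-h}/2$.

If $t$ is poor, some container absorbs all the typical words $V_{s,t}$. Indeed,
start from the empty set. As long as some typical $V_{s,t}$ is not absorbed, add
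$\cG(V_{s,t})$ to the set. By (1), each step increases the measure by at least
$e^{-h}/2$, so there are at most $2e^h$ steps. By (2), the final set is a
container.

Next, a fixed container rarely absorbs a random word. Let $j/\ell\in I_1$, and
let $(U,V)$ have the law $Q$ of Corollary~\ref{cor:plant}. If $\cC$ absorbs $v$,
then
\[
Q\bigl(U\in\cG(v)\setminus\cC,\ f(U,v)\le e^h\ \big|\ V=v\bigr)\le e^hP_\ell(\cG(v)\setminus\cC)<\tfrac12 .
\]
So, with conditional probability at least $1/2$, either $U\in\cC$ or the event in
the corollary fails. The marginals of $Q$ are exactly $P_\ell$ and $P_j$, and
therefore
\begin{equation}\label{eq:absorb}
P_j(\cC\text{ absorbs }V)\le2\bigl(e^{-\delta^2\ell/2}+e^{-c\ell}\bigr).
\end{equation}

With high probability, $X$ and $i$ are such that, for every $t\le m$, a random
word of any length is atypical for $t$ with probability at most $e^{-c\ell}$. For
the condition on $L(U_t,v)$, this follows from \eqref{eq:mcd}, Markov's
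inequality and a union bound over $t$ and over the lengths below $k\ell$; for
greater lengths that condition always holds. We condition on such $X$ and $i$.

Fix a family, a set of $\lceil m/2\rceil$ windows, and a container for each of
these windows. The words $V_{s,t}$ occupy disjoint parts of $Y$, so they are
independent. By \eqref{eq:absorb}, the probability that every $V_{s,t}$ in the
chosen windows is either atypical or absorbed by its container is at most
$e^{-c\ell Bm}$. The number of choices is at most
\[
(n'+1)^B(\omega+1)^{Bm}\cdot2^m\cdot\exp(Cm\ell e^h)\le\exp(CBm\log m),
\]
because $\log n'=O(m)$ and $\ell e^h=o(B)$. Since $\ell\ge m$, the union bound
tends to zero.
\end{proof}

\subsubsection{Upper bound on the chance of a gain}

\begin{prop}\label{prop:upper}
With high probability, if $N(Am)>e^{\eps m}$, then some family has at least $m/2$
poor windows.
\end{prop}

\begin{pf}
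\end{pf}
```

Correction to the last two lines above: the proof of Proposition 4.10 and the rest of the paper continue as follows, replacing the empty `pf` environment.

```latex
\begin{proof}
We first confine the nearly optimal paths to cylinders. Consider the long window
$(i,i+\ell']$ with $\ell'=m\ell$, so that $\omega=2k\ell'$. Since
$n'e^{-c\ell'}\to0$, with high probability every $Y(x,y]$ with $y-x\ge\omega$ is
$(\ell',\eta)$-balanced. A path that crosses the long window from column $x$ to a
column $y\ge x+\omega$ has score at most $S(x,y)+\ell'$, and
$\ell'=\Gamma(\ell',y-x)$. By \eqref{eq:slope} and \eqref{eq:conc} for this
window, the score is at most $L(X,Y)-(c_1-2\eta)\ell'$. For large $m$ this is
less than $L(X,Y)-Am$.

Suppose that $N(Am)>e^{\eps m}$. As $B\omega\le e^{\eps m}$ for large $m$, we can
pick $B$ columns $x$ with $\Delta(x)\le Am$ that are at least $\omega$ apart. For
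each of them take a best path through that column of row $i$. By the previous
paragraph, the positions of these paths in the rows $i,i+\ell,\dots,i+m\ell$ form
a family.

The first row of window $t$ has the law of $i$, up to total variation $o(1)$. So
\eqref{eq:conc} and the conclusion of Lemma~\ref{lem:slope} hold for window $t$
with probability $1-o(1)$, uniformly in $t\le m$. By Markov's inequality, with
high probability they hold for at least $m/2$ windows. We show that each such $t$
is poor. Below, $F$, $S$ and $\Phi$ refer to window $t$.

Let $V=V_{s,t}$ be typical, and write $S=S(x^s_{t-1},x^s_t)$. Path $s$ is nearly
optimal, so $S+L(U_t,V)\ge L(X,Y)-Am$. Typicality, \eqref{eq:conc} and
$Am\le\delta\ell/4$ give
\[
S+\Gamma(\ell,|V|)\ge\Phi(\ell)-2\eta\ell-\delta\ell/4=\Phi(\ell)-\delta\ell/2 .
\]
Since $c_1-\eta>\delta/2$, \eqref{eq:slope} forces $|V|/\ell\in I_1$. This is
(1). Now let $u\in\cG(V)$. Rerouting through cylinder $s$, as in
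\eqref{eq:reroute}, we get
\[
F(u)\ge S+\Gamma(\ell,|V|)+\delta\ell\ge\Phi(\ell)+\delta\ell/2 .
\]
The right side does not depend on $s$. By \eqref{eq:mcd}, the set of all $u$ with
$F(u)\ge\Phi(\ell)+\delta\ell/2$ has $P_\ell$-measure at most
$e^{-\delta^2\ell/2}$. This is (2).
\end{proof}

Propositions~\ref{prop:lower} and \ref{prop:upper} together prove
Proposition~\ref{prop:count}.

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:runs}}

We keep the setting of Section~\ref{sec:cyl}. Let $\widehat X$ be the word $X$
with the block $(i,i+m]$ replaced by $a^m$.

\begin{prop}\label{prop:run}
There is $c>0$ such that $\E[L(X,Y)-L(\widehat X,Y)]\ge cm$ for all large $m$,
uniformly in $n'$ and $\theta$.
\end{prop}

\begin{proof}
In this proof the window is $(i,i+\ell]$ with $\ell=Km$, and
$U=X(i+m,i+\ell]$. The quantities $S$ and $\Phi$ are the same for $X$ and for
$\widehat X$.

We begin with a deterministic inequality. By concavity,
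$g(\xi)\ge\min(1,\xi/k)$, and the inequality is strict for $0<\xi<k$ by
Lemma~\ref{lem:shape}(a). So, for real $j_1,j_2\ge0$,
\begin{equation}\label{eq:weak}
\min(m,j_1/k)+\Gamma(\ell-m,j_2)\le\Gamma(m,j_1)+\Gamma(\ell-m,j_2)\le\Gamma(\ell,j_1+j_2).
\end{equation}
Equality in the first step requires $j_1/m\notin J$. Equality in the second
requires $g$ to be affine between $j_1/m$ and $j_2/(\ell-m)$, and that interval
contains $(j_1+j_2)/\ell$. By Lemma~\ref{lem:shape}(c), both cannot hold when
$(j_1+j_2)/\ell\in J$. By homogeneity and compactness, there is $c_2>0$ such that
\begin{equation}\label{eq:strict}
\min(m,j_1/k)+\Gamma(\ell-m,j_2)\le\Gamma(\ell,j_1+j_2)-c_2\ell
\qquad\text{if }(j_1+j_2)/\ell\in I_1 .
\end{equation}
Put $\eta=\min(c_1,c_2)/5$.

Let $Z_x=Y(x,\min(x+2k\ell,n')]$. Call $Z_x$ \emph{clean} if every word $v$
formed by consecutive letters of $Z_x$ is $(\ell,\eta)$-balanced and satisfies
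\[
L(a^m,v)\le\min(m,|v|/k)+\eta\ell,\qquad L(U,v)\le\Gamma(\ell-m,|v|)+\eta\ell .
\]
Recall that $p_a\le1/k$. By \eqref{eq:mcd} and Markov's inequality, there is
$c_3>0$ such that, with high probability, $X$ and $i$ satisfy
\begin{equation}\label{eq:clean}
\PP(Z_x\text{ is not clean}\mid X,i)\le e^{-c_3m}\qquad\text{for every }x .
\end{equation}

We claim that, with high probability, $Z_x$ is clean for every $x$ with
$\Delta(x)\le2m$. Put $A_0=2+4kK$, $A=2+8kK$ and $\eps=c_3/2$. Condition on $X$
and $i$ satisfying \eqref{eq:clean}. Let $Y^x$ be $Y$ with $Z_x$ resampled, and
let $\Delta^x$ and $N^x$ be computed from $Y^x$. The resampling changes every
value of $\Delta$ by at most $4k\ell=4kKm$. So, if $\Delta(x)\le2m$ and
$N(Am)\le e^{\eps m}$, then
\[
\Delta^x(x)\le A_0m\qquad\text{and}\qquad N^x(A_0m)\le e^{\eps m}.
\]
The word $Y^x$ is independent of $Z_x$ and has the law of $Y$. Hence the
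conditional probability that $N(Am)\le e^{\eps m}$ and that $Z_x$ is not clean
for some $x$ with $\Delta(x)\le2m$ is at most
\[
e^{-c_3m}\sum_x\PP\bigl(\Delta(x)\le A_0m,\ N(A_0m)\le e^{\eps m}\ \big|\ X,i\bigr)
\le e^{-c_3m}e^{\eps m}.
\]
The claim now follows from Proposition~\ref{prop:count}.

Let the optimal path for $(\widehat X,Y)$ cross the rows $i$, $i+m$ and $i+\ell$
at the columns $x$, $x+j_1$ and $y=x+j_1+j_2$. The words $X$ and $\widehat X$
differ in at most $m$ letters, so $\Delta(x)\le2m$. We may therefore assume that
$Z_x$ is clean, and that \eqref{eq:conc} and the conclusion of
Lemma~\ref{lem:slope} hold. In particular, $Y(x,y]$ is balanced. There are three
cases.

If $y-x\ge2k\ell$, then \eqref{eq:slope} gives
\[
L(\widehat X,Y)\le S(x,y)+\ell\le\Phi(\ell)-(c_1-\eta)\ell .
\]
Otherwise $Y(x,y]$ lies inside $Z_x$, and
\[
L(\widehat X,Y)\le S(x,y)+\min(m,j_1/k)+\Gamma(\ell-m,j_2)+2\eta\ell .
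\]
If $(y-x)/\ell\notin I_1$, the right side is at most $\Phi(\ell)-(c_1-3\eta)\ell$
by \eqref{eq:weak} and \eqref{eq:slope}. If $(y-x)/\ell\in I_1$, it is at most
$\Phi(\ell)-(c_2-3\eta)\ell$ by \eqref{eq:strict}, \eqref{eq:reroute} and
balance.

In every case $L(\widehat X,Y)\le\Phi(\ell)-2\eta\ell\le L(X,Y)-\eta\ell$. This
holds with high probability, and $|L(X,Y)-L(\widehat X,Y)|\le m$ always.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:runs}]
The upper bound holds because the expected fraction of resampled letters is
$\pi$. For the lower bound, enlarge $I$ slightly and write $\E_\theta$ to show
the dependence on $\theta$. We have
\[
\frac{d}{d\theta}q_\theta=\frac{\pi}{1+\theta\pi}\,(q_\theta-\delta_{a^m}).
\]
Differentiating in each of the $n/m$ blocks and using
Proposition~\ref{prop:run},
\[
\frac{d}{d\theta}\E_\theta L(X,Y)
=\frac{\pi}{1+\theta\pi}\,\frac nm\,\E_\theta\bigl[L(X,Y)-L(\widehat X,Y)\bigr]\ge c\pi n .
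\]
Integrate over $\theta\in[0,1]$. Since $\pi n\ge n^{2/3}$, the error in
\eqref{eq:alex} is negligible, and for large $m$
\begin{equation}\label{eq:final}
\E_1L(X,Y)\ge\Gamma(n,n')+c\pi n\qquad\text{whenever }n'/n\in I .
\end{equation}
Given $\rho$ in the original interval, take $n'=\lfloor\rho n\rfloor$. By
superadditivity, $g_m(\rho)\ge\E_1L(X,Y)/n\ge g(\rho)+c\pi-1/n$. Finally,
$1/n=o(\pi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Enlarge $I$ slightly as before. Fix $m$ so large that \eqref{eq:final} holds with
$c\pi n\ge3$. Only finitely many lengths $n'$ have $n'/n\in I$. Apply the law of
large numbers to independent samples of $X$ with $\theta=1$. It yields
deterministic words $u_1,\dots,u_T$ of length $n$ such that, for all these $n'$,
\[
\frac1T\sum_{t=1}^T\E L\bigl(u_t,Y(0,n']\bigr)\ge\Gamma(n,n')+2 .
\]
Let $W=u_1\cdots u_T$, and for $\rho$ in the original interval put
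$n'=\lfloor\rho n\rfloor$. Align the successive words $u_t$ in $WWW\cdots$ with
successive stretches of $n'$ letters of $Y$. This gives
\[
g_W(\rho)\ge\frac{\Gamma(n,n')+2}{n}\ge g(\rho)+\frac1n .
\]
Since $1\in J$, we obtain in particular a word $W$ with $\gamma_W>\gamma$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} K. S. Alexander. The rate of convergence of the mean length of the
longest common subsequence. \emph{Ann. Appl. Probab.} \textbf{4} (1994)
1074--1082.

\bibitem{AHM1} S. Amsalu, C. Houdr\'e and H. Matzinger. Sparse long blocks and
the micro-structure of the longest common subsequences. \emph{J. Stat. Phys.}
\textbf{154} (2014) 1516--1549.

\bibitem{AHM2} S. Amsalu, C. Houdr\'e and H. Matzinger. Sparse long blocks and
the variance of the length of longest common subsequences in random words.
arXiv:1204.1009.

\bibitem{AD} A. Auffinger and M. Damron. A simplified proof of the relation
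between scaling exponents in first-passage percolation. \emph{Ann. Probab.}
\textbf{42} (2014) 1197--1211.

\bibitem{BPSW} J. Briggs, A. Parker, C. Schwieder and C. Wells. Frogs, hats and
common subsequences. Preprint (2024).

\bibitem{BC} B. Bukh and C. Cox. Periodic words, common subsequences and frogs.
\emph{Ann. Appl. Probab.} \textbf{32} (2022) 1295--1332. arXiv:1912.03510.

\bibitem{CS} V. Chv\'atal and D. Sankoff. Longest common subsequences of two
random sequences. \emph{J. Appl. Probab.} \textbf{12} (1975) 306--315.

\bibitem{GT} G. Giacomin and F. L. Toninelli. Smoothing effect of quenched
disorder on polymer depinning transitions. \emph{Comm. Math. Phys.} \textbf{266}
(2006) 1--16.

\bibitem{HM} C. Houdr\'e and H. Matzinger. Closeness to the diagonal for longest
common subsequences in random words. \emph{Electron. Commun. Probab.} \textbf{21}
(2016). arXiv:0911.2031.

\bibitem{KLM} M. Kiwi, M. Loebl and J. Matou\v sek. Expected length of the
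longest common subsequence for large alphabets. \emph{Adv. Math.} \textbf{197}
(2005) 480--498.

\bibitem{KW} D. J. Kleitman and K. J. Winston. On the number of graphs without
4-cycles. \emph{Discrete Math.} \textbf{41} (1982) 167--172.

\bibitem{LM} J. Lember and H. Matzinger. Standard deviation of the longest common
subsequence. \emph{Ann. Probab.} \textbf{37} (2009) 1192--1235.

\bibitem{LNP} C. Licea, C. M. Newman and M. S. T. Piza. Superdiffusivity in
first-passage percolation. \emph{Probab. Theory Related Fields} \textbf{106}
(1996) 559--591.

\bibitem{Lu} G. S. Lueker. Improved bounds on the average length of longest
common subsequences. \emph{J. ACM} \textbf{56} (2009), Art. 17.

\bibitem{McD} C. McDiarmid. On the method of bounded differences. In
\emph{Surveys in Combinatorics, 1989}, 148--188. Cambridge Univ. Press.

\bibitem{Sch} J. P. Schmidt. All highest scoring paths in weighted grid graphs
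and their application to finding all approximate repeats in strings. \emph{SIAM
J. Comput.} \textbf{27} (1998) 972--992.

\end{thebibliography}
\end{document}
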